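\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{Evaluation of Monotone $k$-DNF Formulas in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), a known Boolean function $f$
must be evaluated on a hidden random input $x$. The bits of $x$ are
independent, bit $x_i$ equals 1 with probability $p_i$, and reading it costs
$c_i$. One looks for a way of reading bits that reveals $f(x)$ at small
expected cost.

In this paper, we give a short proof of the approximation theorem of Allen,
Hellerstein, Kletenik, and \"Unl\"uyurt for monotone $k$-DNF
formulas~\cite[Theorem~2]{allen} (see also~\cite{allenJournal}). The theorem
says that, for arbitrary costs and probabilities, a polynomial-time algorithm
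can evaluate such a formula at an expected cost of at most $4/\rho^k$ times the
expected certificate cost, where $\rho=\min_i\min\{p_i,1-p_i\}$. Our algorithm
sorts the terms by cost and makes one pass through them. Its analysis is a
single chain of three inequalities, and gives the factor $1/\mu^k$, where
$\mu=\min_i p_i\ge\rho$.

Previously, Allen et al.\ proved the theorem by interleaving two algorithms
under a cost-weighted version of the round-robin protocol of Kaplan et
al.~\cite{kaplan}. The first, Alg0, looks for a 0-certificate using Hochbaum's
set cover algorithm~\cite{hochbaum}. The second, Alg1, evaluates a cheapest
term, simplifies the formula, and recurses. Their proof consists of two lemmas
about the protocol, an amortized analysis of Alg0, an induction for Alg1, and a
step combining these bounds. We know of no simpler proof in the literature.

Alg1 is the closest earlier work, and we take two things from it: the rule of
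trying cheap terms and cheap variables first, and the observation that a term
being tried is satisfied with probability at least $\rho^k$. Since Alg1
determines $f(x)$ unaided, the factor $1/\rho^k$ is already implicit in the
induction of~\cite{allen}. (A recent survey~\cite{survey} gives $4/\rho^k$ in
its text and lists $1/\rho^k$ in its summary table.)

Our simplification removes that induction, as well as Alg0 and the protocol.
Alg1 reprices the terms as the formula shrinks, so the satisfied term it finds
need not be a cheapest certificate of the original formula. Its analysis
therefore passes through the certificates of restricted formulas. If the terms
keep their original order, the first satisfied term \emph{is} a cheapest
certificate, and all tests can be charged to it directly. The proof needs
neither restricted formulas nor any estimate for 0-certificates.

We also show that the same argument, applied to single tests, improves the
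factor to
\[
\alpha_k(\mu)=\frac1k\sum_{r=1}^{k}\mu^{-r}<\frac{2}{k\rho^k},
\]
and that this is the best possible factor with respect to the expected
certificate cost, for every $k$ and $\mu$. These two results are not needed
for the proof of the theorem of Allen et al.

\section{Stochastic Boolean Function Evaluation}

An instance of the SBFE problem consists of a formula $f(x_1,\ldots,x_n)$,
costs $c_i\ge0$, and probabilities $0<p_i<1$. The input $x$ has independent
bits with $\Pr[x_i=1]=p_i$. A \emph{strategy} tests bits one at a time, paying
$c_i$ to learn $x_i$, and may use earlier outcomes to select each test. It must
output $f(x)$ correctly on every $x$. An algorithm runs in polynomial time if
it computes each next test, and the final output, in polynomial time.

Whatever the outcomes of a strategy's tests so far, the untested bits remain
independent with their original probabilities. This is because observing a
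given sequence of outcomes is the same event as the tested bits having the
given values. We use no other property of the distribution.

Two further ingredients of our proof are familiar from other settings.
Scanning the terms of a DNF formula in a fixed order, and skipping those
already falsified, gives the canonical decision tree used in proofs of the
switching lemma (cf.~\cite{beame}). Partitioning the satisfying assignments
according to their first satisfied term is the device used by Karp and Luby
for DNF counting~\cite{karpLuby}.

Table~\ref{tab:results} compares the bounds. All three proofs in this paper
are self-contained.

\begin{table}
\centering
\caption{Factors for Monotone $k$-DNF, Relative to Expected Certificate Cost}
\label{tab:results}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
strategy & factor & source\\
\midrule
round robin of Alg0 and Alg1 & at most $4/\rho^k$ & \cite{allen}\\
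Alg1 alone & at most $1/\rho^k$ & implicit in \cite{allen}\\
one pass & at most $1/\mu^k$ & \S~\ref{sec:main}\\
one pass, refined analysis & at most $\alpha_k(\mu)$ & \S~\ref{sec:sharp}\\
any strategy & no factor below $\alpha_k(\mu)$ & \S~\ref{sec:gap}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\subsection{Definitions}

For $k\ge1$, a \emph{monotone $k$-DNF} is a formula $f=t_1\vee\dots\vee t_m$ in
which every \emph{term} $t_j$ is a conjunction of at most $k$ unnegated
variables. We represent the constant 0 by taking $m=0$, and the constant 1 by
an empty term. The \emph{cost} $c(t)$ of a term $t$ is the total cost of its
variables.

A partial assignment $b\in\{0,1,*\}^n$ is a \emph{certificate} if $f$ has the
same value on all completions of $b$. We call it a 0-certificate or a
1-certificate according to that value. Its cost is the total cost of the
variables it assigns. We write $CERT(f,x)$ for the least cost of a certificate
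that has $x$ as a completion, and call $E[CERT(f,x)]$ the \emph{expected
certificate cost}. The outcomes seen by a strategy form a certificate when it
stops, so no strategy has expected cost below $E[CERT(f,x)]$.

Throughout, $\mu=\min_i p_i$ and $\rho=\min_i\min\{p_i,1-p_i\}$. Thus
$\rho\le\mu$ and $\rho\le1/2$.

\section{An approximation algorithm for the evaluation of monotone $k$-DNF}

\subsection{The algorithm and its analysis}
\label{sec:main}

We first describe the algorithm, which we call Scan. It numbers the terms so
that $c(t_1)\le\dots\le c(t_m)$, and never changes this order. It then performs
rounds $j=1,\ldots,m$.

\begin{quote}
\textbf{Round $j$.} While $t_j$ has an untested variable and no variable known
to be 0, test its cheapest untested variable, breaking ties by index. Then, if
all variables of $t_j$ are known to be 1, output 1 and halt.
\end{quote}

If no round halts, Scan outputs 0. It moves past a term only after seeing a 0
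in it, so its output is correct. It performs one sort and one pass, so it runs
in polynomial time. We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
On every monotone $k$-DNF $f$, with arbitrary costs and probabilities, Scan has
expected cost at most $\mu^{-k}\,E[CERT(f,x)]$. In particular, it is a
polynomial-time algorithm whose expected cost is within a factor of $4/\rho^k$
of the expected certificate cost.
\end{theorem}

\begin{proof}
Let $A_j$ be the event that Scan performs a test in round $j$, and let $B_j$ be
the event that it outputs 1 in round $j$. Round $j$ costs at most $c(t_j)$ on
$A_j$, and nothing otherwise.

Just before the first test of round $j$, no variable of $t_j$ is known to be 0,
and at most $k$ are untested. Whatever the earlier outcomes, these are all 1
with probability at least $\mu^k$, and then $B_j$ occurs. Hence
\begin{equation}
\label{eq:luck}
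\Pr[B_j]\ge\mu^k\Pr[A_j].
\end{equation}

On $B_j$, the input $x$ satisfies $t_j$ and no earlier term. Any certificate
for $x$ is then a 1-certificate, so it sets all the variables of some term to
1; otherwise, completing it with 0's would falsify $f$. That term is satisfied
by $x$, so it is not earlier than $t_j$, and it costs at least $c(t_j)$. Hence
\begin{equation}
\label{eq:cert}
CERT(f,x)\ge c(t_j)\quad\text{on }B_j.
\end{equation}

The events $B_j$ are disjoint, so (\ref{eq:luck}) and (\ref{eq:cert}) give
\[
E[\mathrm{cost}]
\le\sum_j c(t_j)\Pr[A_j]
\le\mu^{-k}\sum_j c(t_j)\Pr[B_j]
\le\mu^{-k}\,E[CERT(f,x)].
\]
Finally, $\mu^{-k}\le4/\rho^k$ because $\mu\ge\rho$.
\end{proof}

\subsection{A sharper factor}
\label{sec:sharp}

The proof above ignores the order of the tests within a round. Taking it into
account improves the factor, because the expensive tests come last, when the
round is most likely to succeed.

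\begin{theorem}
\label{thm:sharp}
On every monotone $k$-DNF $f$, with arbitrary costs and probabilities, Scan has
expected cost at most $\alpha_k(\mu)\,E[CERT(f,x)]$, where
$\alpha_k(\mu)=\frac1k\sum_{r=1}^k\mu^{-r}<\frac{2}{k\rho^k}$.
\end{theorem}

\begin{proof}
Fix $j$. List the variables of $t_j$ as $y_1,\ldots,y_\ell$, in the reverse of
the order in which Scan prefers them. Their costs satisfy
$d_1\ge\dots\ge d_\ell$. Put $d_r=0$ for $\ell<r\le k$.

For $r\le\ell$, let $A_{j,r}$ be the event that $y_r$ is tested in round $j$.
Just before this test, no variable of $t_j$ is known to be 0, and the untested
ones are among $y_1,\ldots,y_r$. As in (\ref{eq:luck}), it follows that
$\Pr[B_j]\ge\mu^r\Pr[A_{j,r}]$. The expected cost of round $j$ is therefore
\[
\sum_{r=1}^{\ell}d_r\Pr[A_{j,r}]
\le\Pr[B_j]\sum_{r=1}^k d_r\,\mu^{-r}
\le\Pr[B_j]\,\alpha_k(\mu)\,c(t_j).
\]
The last step is Chebyshev's sum inequality: since $d_r$ is non-increasing and
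$\mu^{-r}$ is increasing, we have
$\sum_{r,s}(d_r-d_s)(\mu^{-r}-\mu^{-s})\le0$, which expands to
$k\sum_r d_r\mu^{-r}\le(\sum_r d_r)(\sum_r\mu^{-r})$.

Summing over $j$ and applying (\ref{eq:cert}) gives the bound on the expected
cost. Since $\rho\le\mu$ and $\rho\le1/2$, we also have
$k\,\alpha_k(\mu)\le\sum_{r=1}^k\rho^{-r}<\rho^{-k}/(1-\rho)\le2\rho^{-k}$.
\end{proof}

\section{Expected certificate cost and optimal expected evaluation cost}
\label{sec:gap}

Allen et al.\ separated expected certificate cost from optimal expected
evaluation cost using disjoint terms of logarithmic size under the uniform
distribution~\cite[Section~7]{allen}. We use the same kind of formula, but fix
the size of the terms and let their number grow. Optimal strategies for such
formulas are known~\cite{boros,kaplan}, but a direct count suffices here.

\begin{theorem}
\label{thm:gap}
Fix $k\ge1$ and $0<\mu<1$. Let $f_m$ be a monotone DNF with $m$ terms of size
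exactly $k$, no two sharing a variable. Give each variable cost 1 and
probability $\mu$. As $m\to\infty$, the ratio of the optimal expected
evaluation cost to $E[CERT(f_m,x)]$ tends to $\alpha_k(\mu)$.
\end{theorem}

\begin{proof}
Let $\delta=(1-\mu^k)^m=\Pr[f_m(x)=0]$. A smallest certificate consists of one
whole term if $f_m(x)=1$, and of one 0 from each term otherwise. Thus
$E[CERT(f_m,x)]=k(1-\delta)+m\delta$, which tends to $k$.

Consider any strategy, which we may assume never repeats a test. Say that a
test has \emph{level} $r$ if exactly $r-1$ variables of its term were tested
before it, all with outcome 1. Let $N_r$ be the expected number of tests of
level $r$. The level of a test is determined before its outcome is seen, so the
expected number of level-$r$ tests with outcome 1 is $\mu N_r$.

Each term receives at most one test of each level, and a test of level $r+1$
follows a level-$r$ test in the same term with outcome 1. Hence
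$N_{r+1}\le\mu N_r$ for $1\le r<k$. When $f_m(x)=1$, the strategy must find all
the variables of some term to be 1, so some level-$k$ test has outcome 1. Hence
$1-\delta\le\mu N_k$. Together these give $N_r\ge(1-\delta)\mu^{-(k-r+1)}$, so
the expected cost of the strategy is at least
\[
\sum_{r=1}^k N_r\ge(1-\delta)\,k\,\alpha_k(\mu).
\]
The ratio in the statement is thus bounded below by a quantity tending to
$\alpha_k(\mu)$. By Theorem~\ref{thm:sharp}, it never exceeds $\alpha_k(\mu)$.
\end{proof}

When $\mu\le1/2$, these instances have $\rho=\mu$. Since $\alpha_k$ is a
decreasing function, Theorems~\ref{thm:sharp} and~\ref{thm:gap} yield the
following corollary.

\begin{corollary}
For every $k\ge1$ and $0<\rho\le1/2$, the smallest factor of the expected
certificate cost that can be guaranteed for monotone $k$-DNF, in terms of $k$
and $\rho$, is $\alpha_k(\rho)$. This holds even for algorithms with unlimited
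running time, and Scan achieves it.
\end{corollary}

The lower bound concerns only the comparison with the expected certificate
cost. It does not rule out a polynomial-time algorithm with a better factor
relative to the optimal strategy.

\end{document}
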